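\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\rz}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}

\title{Sharp Rayleigh-Ritz Rates and a Critical Dimension\\ for Bifurcation Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We study the Rayleigh-Ritz approximation of bifurcation coefficients when the trial vectors are eigenvectors of a comparison operator. The eigenvector theorem of Greenlee and Hermi is proved without its auxiliary hypotheses, in quasi-optimal form, and on a range of norms which cannot be enlarged. For the nonlinear rotating string, every bifurcation coefficient has error $C_kn^{-7}+O(n^{-15/2})$; the earlier bound was $O(n^{-7/2})$, for the first coefficient only. The same law, with $n$ replaced by the cutoff frequency, holds for $-\Delta u+\epsilon u^p=\lambda\rho u$ on every smooth bounded domain in $\rz^d$ when $(p-1)(d-11)\le4$. This condition is sharp: when it fails, the approximations to coefficients of high order can diverge.

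\section{Introduction}

A Rayleigh-Ritz calculation yields approximate eigenvectors as well as eigenvalues, and it is natural to insert them into the formulas for the coefficients of a bifurcating branch. Those formulas are nonlinear, and need not be continuous in the energy norm. Greenlee and Hermi \cite{GH} treated this difficulty by estimating Ritz vectors in a scale of interpolation norms. For a rotating string they proved that the first bifurcation coefficient converges at the rate $n^{-7/2}$, while their computations showed about $n^{-7}$, the rate for the eigenvalue. They obtained no rate for higher coefficients. For the nonlinearity $u^p$, their treatment of the regular Rayleigh-Ritz method with nonradial data covers the disk, the exponents $p=2,3$ in dimension three, and $p=2$ in dimension four.

The result one would like is that every coefficient converges at the eigenvalue rate, for every nonlinearity and in every dimension. We prove this for the string, and for all powers $u^p$ in dimensions up to eleven. We show that it is false in general, and determine exactly when it holds. That duality can double a rate of convergence is well known (cf.\ \cite{BO}, and \cite{CCM,HMW} for nonlinear eigenvalue problems in dimension at most three). Those nonlinear arguments rely on Sobolev embeddings or uniform bounds which are not available in high dimensions. In their place we split the tail of an eigenfunction expansion into an explicit boundary layer and a spectral cluster. The layer determines the constant in the error. The cluster can focus at an interior point, and this produces the critical dimension. Such focusing is known in Fourier analysis as the Pinsky phenomenon \cite{PST}, and our use of the wave equation to analyze it follows Pinsky and Taylor \cite{PT}.

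Section 2 sets up the two model problems. Section 3 states the basic convergence theorem, whose proof is in the appendix. In Section 4 we deduce the strengthened form of Theorems 4.3--4.6 of \cite{GH} and describe the tails. The asymptotic law for bifurcation coefficients is Theorem \ref{main} in Section 5. Section 6 contains the examples which show sharpness, and remarks on what is left open.

\section{The Rayleigh-Ritz Method and Two Model Problems}

Let $\Omega\subset\rz^d$ be a bounded domain with smooth boundary, and let $\rho$ be smooth and positive on $\overline\Omega$. We write $(\cdot,\cdot)$ for the inner product of $L^2(\Omega)$, $|\cdot|_q$ for the $L^q$ norm, and $\langle f,g\rangle=(\rho f,g)$. Let $M=-\Delta$ and $A=-\rho^{-1}\Delta$, both with domain $H^2(\Omega)\cap H^1_0(\Omega)$. The eigenvalues of $M$ are $\mu_1\le\mu_2\le\cdots$, with real orthonormal eigenfunctions $\varphi_i$. The trial space is $V_n=\operatorname{span}\{\varphi_1,\dots,\varphi_n\}$, and $R=R_n$ is the orthogonal projection onto it. Put
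\[
\omega_i=\mu_i^{1/2},\qquad N=\omega_n .
\]
By Weyl's law $N$ is comparable to $n^{1/d}$. Constants $C$ are independent of $n$, and $n$ is always large.

The model problems of \cite{GH}, both with $u=0$ on $\partial\Omega$, are
\begin{align}
-u''&=\lambda\rho u\,\bigl(1+\epsilon (u')^{2t}\bigr)^{1/(2t)}, && d=1,\quad t=1,2,\dots, \tag{S}\\
-\Delta u+\epsilon u^p&=\lambda\rho u, && d\ge1,\quad p=2,3,\dots. \tag{P}
\end{align}
Let $\nu_0$ be a simple eigenvalue of $A$ with real eigenfunction $v_0$. Substitute $u=\sum\epsilon^kv_k$ and $\lambda=\sum\epsilon^k\nu_k$. (The coefficients in \cite{GH} are $k!$ times these.) Equating powers of $\epsilon$ gives
\begin{equation}\label{rec}
Mv_k=H_k:=\rho\sum_{i=0}^k\nu_iv_{k-i}+G_k,\qquad \langle v_0,v_0\rangle=1,\qquad\langle v_k,v_0\rangle=0\quad(k\ge1),
\end{equation}
where $G_0=0$. In (P),
\[
G_k=-\sum_{i_1+\dots+i_p=k-1}v_{i_1}\cdots v_{i_p}.
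\]
In (S), $G_k$ is a linear combination of monomials $\rho\,\nu_iv_jv_{i_1}'\cdots v_{i_m}'$ with all indices less than $k$. The Fredholm alternative gives
\begin{equation}\label{nu}
\nu_k=-(G_k,v_0),\qquad k\ge1.
\end{equation}
Define
\[
\cY=\{y\in C^\infty(\overline\Omega):y=0\text{ on }\partial\Omega\},\qquad \cZ=\{z\in\cY:\Delta z\in\cY\}.
\]
By induction and elliptic regularity, $H_k\in\cY$ and $v_k\in\cZ$. Let $L=M-\nu_0\rho$. For $y\in\cY$ let $z_y\in\cZ$ be the solution of
\begin{equation}\label{dual}
Lz_y=y-(y,v_0)\rho v_0,\qquad\langle z_y,v_0\rangle=0 .
\end{equation}

The approximation procedure starts from the Ritz pair $(\nu_0^{(n)},v_0^{(n)})$ corresponding to $(\nu_0,v_0)$, with $\langle v_0^{(n)},v_0\rangle>0$. It then solves
\[
Mv_k^{(n)}=RH_k^{(n)},\qquad v_k^{(n)}\in V_n,
\]
with the normalizations in \eqref{rec}. Here a superscript $(n)$ on $H_k$ or $G_k$ means that every $v_i$ and $\nu_i$ is replaced by its approximation. The Ritz value is simple for large $n$, so the recursion is well defined, and $\nu_k^{(n)}=-(G_k^{(n)},v_0^{(n)})$ for $k\ge1$. Expansion in Ritz vectors shows that this is the procedure of \cite[Section 5]{GH}.

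\section{Fractional Rayleigh-Ritz in a Scale of Norms}

In this section $A$ is any positive definite selfadjoint operator in a Hilbert space $\cH$, and $T=A^{-1}$ need not be compact. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues below the least point $\lambda_\infty$ of the essential spectrum. For real $\tau$, let $\cH_\tau$ be $\cD(A^\tau)$ with norm $\|v\|_\tau=\|A^\tau v\|$, completed if $\tau<0$. We use the quadratic interpolation theorem \cite{LM}: an operator bounded between two such scales at two values of $\tau$ is bounded at the intermediate values, by the larger of the two bounds.

Fix $\theta$, and finite dimensional spaces $V_n\subset\cH_\theta$ whose $\cH_\theta$-orthogonal projections $P_n=P_{n,\theta}$ converge strongly to $I$. The Ritz pairs $(\Lambda_j^{(n,\theta)},u_j^{(n,\theta)})$ are the solutions of
\[
w=\Lambda P_nTw,\qquad \|w\|_{\theta-1/2}=1,
\]
in increasing order of $\Lambda$. The regular, harmonic and dual harmonic methods are $\theta=\frac12,1,0$. The Ritz values are upper bounds for the corresponding minimax values of $A$, and $\Lambda_j^{(n,\theta)}\to\lambda_j$ when $\lambda_j<\lambda_\infty$ \cite{We}. Write $\dist_\tau$ for distance in $\cH_\tau$.

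\begin{theorem}\label{basic}
Let $s\ge\theta$. Assume that $V_n\subset\cH_s$ and that the $P_n$ are uniformly bounded in $\cH_s$. If $\lambda_j<\lambda_\infty$, there are eigenvectors $u_{j,n}$ of $A$ belonging to $\lambda_j$, normalized in $\cH_{\theta-1/2}$, such that
\begin{gather}
\|u_{j,n}-u_j^{(n,\theta)}\|_\tau\le C\dist_\tau(u_{j,n},V_n),\qquad 2\theta-s\le\tau\le s,\label{quasi}\\
0\le\Lambda_j^{(n,\theta)}-\lambda_j\le C\dist_\theta(u_{j,n},V_n)^2.\label{eigv}
\end{gather}
\end{theorem}

The proof is in the appendix. Unlike Theorem 3.1 of \cite{GH}, these estimates involve only the eigenspace of $\lambda_j$. For $s=\theta$ the boundedness hypothesis is automatic, and estimates of this kind are known \cite{DNR,Kn}. We adapt the Riesz projection argument of \cite{DNR} to the other norms.

\section{Spectral Implementation}

Let $|\cdot|$ be an equivalent Hilbert norm on $\cH$. Let $M$ be positive definite and selfadjoint for this norm, with compact inverse, and define $\mu_n$, $V_n$, $R_n$ from $M$ as in Section 2.

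\begin{theorem}\label{spec}
Let $0\le\theta\le s$, and assume only that $\cD(A^s)=\cD(M^s)$. Then \eqref{quasi} and \eqref{eigv} hold. If moreover $2\theta-s\le\tau\le s$ and the eigenspace of $\lambda_j$ lies in $\cD(M^\sigma)$, $\sigma\ge\max(\tau,0)$, then
\[
\|u_{j,n}-u_j^{(n,\theta)}\|_\tau=o(\mu_{n+1}^{\tau-\sigma}).
\]
\end{theorem}

\begin{proof}
By the closed graph theorem and interpolation, $\|v\|_\tau$ and $|M^\tau v|$ are equivalent for $0\le\tau\le s$. Since $P_nv=R_nv+P_n(I-R_n)v$,
\[
\|P_nv\|_s\le C\|v\|_s+C\mu_n^{s-\theta}\|P_n(I-R_n)v\|_\theta
\le C\|v\|_s+C\mu_n^{s-\theta}\mu_{n+1}^{\theta-s}|M^sv|\le C\|v\|_s .
\]
So Theorem \ref{basic} applies. For $0\le\tau\le s$ we have $\dist_\tau(u,V_n)\le C|M^\tau(I-R_n)u|$. For $-s\le\tau<0$,
\begin{equation}\label{neg}
\dist_\tau(u,V_n)\le\sup_{\|g\|_{-\tau}=1}\bigl|\langle(I-P_{n,0})u,(I-P_{n,0})g\rangle_0\bigr|\le C\mu_{n+1}^\tau|(I-R_n)u|.
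\end{equation}
Both bounds are at most $C\mu_{n+1}^{\tau-\sigma}|(I-R_n)M^\sigma u|$. The last factor tends to zero uniformly on the unit sphere of the eigenspace.
\end{proof}

The choice $\theta=\frac12$, $s=\tau$ gives Theorem 4.3 of \cite{GH} without three of its hypotheses. These are the inclusion $\cD(M^{2\tau-1/2})\subset\cD(A^{2\tau-1/2})$, the condition on ratios of Fourier tails, and $\sigma\ge2\tau-\frac12$, which becomes $\sigma\ge\tau$. The choices $\theta=0$, $(\theta,s)=(\frac12,1)$ and $(\theta,s)=(1,\frac32)$ give the eigenvector estimates of Theorems 4.4--4.6 there, along with the intermediate norms which were left open. The stability argument is the usual pairing of a direct and an inverse inequality (cf.\ \cite{Mi}).

We now return to the setting of Section 2. Put
\[
D=\max(d,11),\qquad a=(D-11)/2,
\]
and let $\Pi_\xi$ be the projection onto the $\varphi_i$ with $\xi\le\omega_i<\xi+1$. The Dirichlet heat kernel is at most $(4\pi t)^{-d/2}$ at time $t$, which gives the Bernstein inequality
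\begin{equation}\label{bern}
|1_{[0,\xi^2]}(M)f|_q\le C\xi^{d(1/2-1/q)}|f|_2,\qquad2\le q\le\infty,
\end{equation}
with $C$ depending only on $d$. Summing over dyadic ranges,
\begin{equation}\label{green}
|M^{-1}Rf|_q\le CN^{D(1/2-1/q)-2}|f|_2\qquad\text{if } D(\tfrac12-\tfrac1q)>2.
\end{equation}
This covers $q\ge4$, and $q=3$ if $d\ge13$. We also need two spectral cluster estimates:
\begin{align}
|\Pi_\xi f|_q&\le C(1+\xi)^{D(1/2-1/q)-1/2}|f|_2, &&4\le q\le\infty,\label{SS}\\
|\Pi_\xi f|_q&\le C(1+\xi)^{d(1/2-1/q)-1/2+1/(3q)}|f|_2, &&\tfrac{2(d+1)}{d-1}\le q\le\infty,\quad d\ge2.\label{Sm}
\end{align}
For $d\ge4$, \eqref{SS} holds with $d$ in place of $D$ by Smith and Sogge \cite[Section 7]{SS}. For $d\le3$ it follows from \eqref{bern}. Smith \cite{Sm} proved \eqref{Sm} at the two endpoints for Lipschitz metrics, and the rest is interpolation. His result applies to $\Omega$ by reflection across the boundary (see \cite{SS}).

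Let $r=\dist(x,\partial\Omega)$, and fix $r_0$ such that $r$ is smooth on the collar $\{r\le2r_0\}$. Fix an even $\chi\in C_0^\infty(-r_0,r_0)$ with $\chi\ge0$ and $\chi(0)=1$. Set
\[
\hat\chi(\xi)=\int\chi(t)\cos t\xi\,dt,\qquad
\sigma_N(\omega)=\frac1{2\pi}\int_{\omega-N}^{\omega+N}\hat\chi,\qquad
S_\kappa(r)=\int_N^\infty\xi^{-\kappa}\sin r\xi\,d\xi .
\]
Since $\int\hat\chi=2\pi$, for every $K$ and for $\kappa>1$ we have
\begin{equation}\label{mult}
|\sigma_N(\omega_i)-1_{i\le n}|\le C_K(1+|\omega_i-N|)^{-K},\qquad |S_\kappa(r)|\le CN^{1-\kappa}(1+Nr)^{-1}.
\end{equation}

\begin{lemma}\label{tail}
Let $m\ge1$, $\kappa=2m+1$, and let $f\in C^\infty(\overline\Omega)$ satisfy $f=\dots=\Delta^{m-1}f=0$ on $\partial\Omega$. Then $|\Pi_\xi f|_2\le C(1+\xi)^{-\kappa}$. Moreover $(I-R)f=B+\Gamma$, where
\[
\Gamma=\sum_i\bigl(\sigma_N(\omega_i)-1_{i\le n}\bigr)(f,\varphi_i)\varphi_i,\qquad B=b\,S_\kappa(r)+O(N^{-\kappa})\ \text{ uniformly on }\Omega.
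\]
Here $b$ is smooth, is supported in the collar, and equals $(-1)^m\frac2\pi\Delta^mf$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
In this proof $t$ denotes time. Let $W(t)=\cos(t\sqrt M)f$. Let $U$ solve the wave equation in $\rz^d$ with $U_t(0)=0$ and with $U(0)$ a smooth compactly supported extension of $f$. Then $U$ is smooth and even in $t$. On $\partial\Omega$, $\partial_t^jU(0)$ vanishes for $j<2m$ and equals $\Delta^mf$ for $j=2m$. Put $\alpha_{2m-1}=0$, and for $j\ge2m$ solve the transport equations
\[
2\partial_r\alpha_j+(\Delta r)\alpha_j=\Delta\alpha_{j-1}\ \text{ in the collar},\qquad\alpha_j=-\partial_t^jU(0)\ \text{ on }\partial\Omega .
\]
With $h_j(t)=t_+^j/j!$ and $0\le t\le r_0$, let
\[
Z=W-U-\sum_{j=2m}^J\alpha_jh_j(t-r).
\]
Then $Z$ has zero Cauchy data, $(\partial_t^2-\Delta)Z=(\Delta\alpha_J)h_J(t-r)$, and the boundary values of $Z$ are smooth and vanish to order $J+1$ at $t=0$. Extend $Z$ by zero to $t<0$. It then solves a mixed problem with data of class $C^{J-1}$ which vanish for $t<0$. Subtract an extension of the boundary data, differentiate in $t$, and apply the energy inequality and elliptic regularity. This shows that $Z$ is of class $C^K$ up to the boundary, for any given $K$, once $J$ is large. Hence $Z(|t|)$ is also $C^K$, and
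\[
W(t)-\sum_j\alpha_jh_j(|t|-r)\in C^K([-r_0,r_0]\times\overline\Omega).
\]
Now consider
\[
W_\xi=\int\chi(t)\cos(t\xi)W(t)\,dt=\tfrac12\bigl[\hat\chi(\sqrt M-\xi)+\hat\chi(\sqrt M+\xi)\bigr]f .
\]
Integration by parts gives
\[
\int\chi(t)e^{it\xi}h_j(t-r)\,dt=\chi(r)e^{ir\xi}(i/\xi)^{j+1}+O(\xi^{-j-2}).
\]
Therefore, uniformly on $\Omega$,
\[
W_\xi=\pi b\,\xi^{-\kappa}\sin r\xi+O(\xi^{-\kappa-1}),\qquad b=-(-1)^m\tfrac2\pi\alpha_{2m}\chi(r).
\]
Since $\hat\chi(0)>0$, for large $\xi$ the multiplier defining $W_\xi$ is bounded below on an interval of fixed length about $\xi$. This proves the bound for $\Pi_\xi f$. Finally,
\[
B=(I-\sigma_N(\sqrt M))f=\frac1\pi\int_N^\infty W_\xi\,d\xi,
\]
which has the stated form.
\end{proof}

Define
\[
\beta(v,z)=\frac2{7\pi}\int_{\partial\Omega}\Delta^2v\,\Delta^2z\,dS .
\]
When $d=1$ the integral is the sum over the two endpoints.

\begin{corollary}\label{cor}
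For $v,z\in\cZ$,
\begin{align}
|M^\tau(I-R)z|_2&\le CN^{2\tau-9/2}, &&0\le\tau<\tfrac94,\label{t2}\\
|(I-R)z|_q&\le CN^{a-D/q}, &&4\le q\le\infty,\label{tq}\\
|(I-R)z|_3&\le CN^{a-d/3+1/9}, &&d\ge13,\label{t3}\\
((I-R)Mv,z)&=\beta(v,z)N^{-7}+O(N^{-15/2}).\label{pair}
\end{align}
\end{corollary}

\begin{proof}
Apply Lemma \ref{tail} to $z$ with $m=2$. Summing the squares of the cluster bounds gives \eqref{t2}. By \eqref{mult}, $|B|_q\le CN^{-4-1/q}$, and this is $o(N^{a-D/q})$ for $q\ge3$. Summing \eqref{SS} or \eqref{Sm} against the first bound in \eqref{mult} gives \eqref{tq} and \eqref{t3} for $\Gamma$.

For \eqref{pair}, apply the lemma also to $Mv$ with $m=1$. In either case $|\Gamma|_2\le CN^{-\kappa}$ and $r|S_\kappa|\le CN^{-\kappa}$. So in the collar we may replace $b$ and the volume element by their boundary values, with an $L^2$ error $O(N^{-\kappa})$, while the main term has norm $O(N^{1/2-\kappa})$. Outside the collar the tail is $O(N^{-\kappa})$ in $L^2$. Thus
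\[
((I-R)Mv,(I-R)z)=\frac4{\pi^2}\int_{\partial\Omega}\Delta^2v\,\Delta^2z\,dS\int_0^\infty S_3S_5\,dr+O(N^{-15/2}).
\]
By Plancherel's theorem for the sine transform, the last integral is $\frac\pi2\int_N^\infty\xi^{-8}d\xi=\frac\pi{14}N^{-7}$.
\end{proof}

\section{The Model Problems, Part II}

In (S) let $\gamma=\eta=0$. In (P) let
\[
\gamma=\max\Bigl\{0,\ \frac{(p-1)(d-11)}2-2\Bigr\},\qquad
\eta=\begin{cases}\frac13,&p=2,\\0,&p\ge3.\end{cases}
\]
Put $\cE_k=N^{-15/2}+N^{k\gamma-9+\eta}$. When $\gamma=0$ this is $O(N^{-15/2})$ for every $k$.

\begin{theorem}\label{main}
In both problems, for each $k\ge0$ there is a constant $C_k$, given by an explicit recursion, such that
\begin{gather}
\nu_k^{(n)}-\nu_k=C_kN^{-7}+O(\cE_k),\label{law}\\
|M^\tau(v_k^{(n)}-v_k)|_2=O(N^{2\tau-9/2+k\gamma}),\qquad0\le\tau<\tfrac94.\label{vec}
\end{gather}
The first two constants are
\[
C_0=\frac{8\nu_0^2}{7\pi}\int_{\partial\Omega}(\partial_r\rho)^2(\partial_rv_0)^2\,dS,\qquad
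C_1=\begin{cases}\dfrac{\nu_1}{\nu_0}C_0+\dfrac{\nu_0}{2t}\beta(v_0,z_{y_*})&\text{in {\rm(S)}},\\[2mm](p+1)\beta(v_0,v_1)&\text{in {\rm(P)}},\end{cases}
\]
where $y_*=2\rho v_0(v_0')^{2t}-2t\bigl(\rho v_0^2(v_0')^{2t-1}\bigr)'$.
\end{theorem}

We first set up the error equations. Let
\[
\delta_k=\nu_k^{(n)}-\nu_k,\qquad e_k=v_k^{(n)}-v_k,\qquad w_k=v_k^{(n)}-Rv_k\in V_n,
\]
and let $\tilde H_k=H_k^{(n)}-H_k$ and $\tilde G_k=G_k^{(n)}-G_k$. Then $e_k=w_k-(I-R)v_k$, and
\begin{equation}\label{err}
Mw_k=R\tilde H_k,\qquad Me_k=R\tilde H_k-(I-R)H_k .
\end{equation}
Call $\delta_i$, $e_i$, and in (S) also $e_i'$, \emph{error factors}. Expanding into monomials, write
\[
\tilde H_k=\cL_k+\cQ_k,\qquad G_k^{(n)}v_0^{(n)}-G_kv_0=\cL_k^*+\cQ_k^* .
\]
The terms of $\cL_k,\cL_k^*$ contain one error factor, and those of $\cQ_k,\cQ_k^*$ contain at least two. By \eqref{nu},
\begin{equation}\label{dk}
\delta_k=-\int_\Omega(\cL_k^*+\cQ_k^*)\,dx,\qquad k\ge1 .
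\end{equation}
Theorem \ref{spec}, with $\theta=\frac12$ and $s=1$, together with \eqref{t2}, gives
\begin{equation}\label{zero}
|e_0|_2\le CN^{-9/2},\qquad|\delta_0|\le CN^{-7},\qquad|\tilde H_0|_2\le CN^{-9/2}.
\end{equation}

For $k\ge1$ we claim that
\begin{equation}\label{stab}
|w_k|_2\le C\Bigl(N^{-9/2}+\sum_{i=1}^k|\nu_i^{(n)}v_{k-i}^{(n)}-\nu_iv_{k-i}|_2+|M^{-1}\tilde G_k|_2\Bigr).
\end{equation}
Let $\Lambda=\nu_0^{(n)}$ and $h=M^{-1}R(\tilde H_k-\Lambda\rho w_k)$. Since
\[
\tilde H_k-\Lambda\rho w_k=\rho(\Lambda Rv_k-\nu_0v_k)+\rho\sum_{i=1}^k(\nu_i^{(n)}v_{k-i}^{(n)}-\nu_iv_{k-i})+\tilde G_k,
\]
$|h|_2$ is bounded by the right side of \eqref{stab}. By \eqref{err}, $(M-\Lambda R\rho)(w_k-h)=\Lambda R\rho h$. Pair this with the Ritz vectors other than $v_0^{(n)}$. Their Ritz values stay away from $\Lambda$, so
\[
|w_k|_2\le C\bigl(|h|_2+|\langle w_k,v_0^{(n)}\rangle|\bigr).
\]
The normalizations give $\langle w_k,v_0^{(n)}\rangle=\langle(I-R)v_k,v_0^{(n)}\rangle-\langle v_k,e_0\rangle=O(N^{-9/2})$. This proves \eqref{stab}.

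\begin{lemma}\label{apriori}
For each $k\ge0$ and $z\in\cZ$,
\begin{gather}
|\delta_k|+|w_k|_2+|e_k|_2\le CN^{k\gamma-9/2},\label{ap1}\\
|(\cQ_k,Rz)|+|(\cL_k,(I-R)z)|+|\cQ_k^*|_1\le C\cE_k.\label{ap2}
\end{gather}
\end{lemma}

\begin{proof}[Proof for {\rm(S)}]
We may take $\Omega=(0,\pi)$, so that $N=n$. Integration by parts shows that the sine coefficients of $z\in\cZ$ have the form $(c_1+(-1)^jc_2)j^{-5}+O(j^{-7})$. Hence $|((I-R)z)'|\le CN^{-3}$, and summation by parts gives $r|((I-R)z)'|\le CN^{-4}$. We prove by induction that
\begin{equation}\label{indS}
|\delta_k|+|w_k'|_2\le CN^{-9/2}.
\end{equation}
Since $|w_k'|_\infty\le CN^{1/2}|w_k'|_2$, \eqref{indS} implies
\begin{equation}\label{conS}
|e_k|_2\le CN^{-9/2},\qquad|e_k'|_2\le CN^{-7/2},\qquad|re_k'|_2\le CN^{-4},\qquad|e_k|_\infty+|e_k'|_\infty\le C .
\end{equation}
The case $k=0$ follows from \eqref{zero} and \eqref{err}. Assume \eqref{indS} for indices less than $k$. The monomials of $\tilde G_k$ with one error factor are $O(N^{-9/2})$ in $H^{-1}$. The others are $O(N^{-7})$ in $L^1$, which embeds in $H^{-1}$. Thus
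\[
\delta_k=-(\tilde G_k,v_0^{(n)})-(G_k,e_0)=O(N^{-9/2}),
\]
and \eqref{stab} gives $|w_k|_2\le CN^{-9/2}$. Then $\tilde H_k=O(N^{-9/2})$ in $H^{-1}$, and \eqref{err} gives \eqref{indS}.

Consider a monomial of $\cQ_k$ or $\cQ_k^*$. If one of its error factors is $\delta_i$ or $e_i$, its $L^1$ norm is $O(N^{-9/2}N^{-7/2})$. Otherwise it contains an undifferentiated factor $v_j=O(r)$, and by \eqref{conS} its $L^1$ norm is $O(N^{-4}N^{-7/2})$. Since $Rz$ is uniformly bounded and $|\cL_k|_2\le CN^{-7/2}$, \eqref{ap2} follows.
\end{proof}

\begin{proof}[Proof for {\rm(P)}]
Note that $(p-1)a\le\gamma+2$, with equality if $\gamma>0$. Say that a function $f$ depending on $n$ has \emph{weight} $i$ if
\[
|f|_2\le CN^{i\gamma-9/2},\qquad|f|_q\le CN^{i\gamma+a-D/q}\quad(4\le q\le\infty).
\]
By Corollary \ref{cor}, $(I-R)z$ has weight $0$.

Let $F$ be a bounded function times a product of $m$ functions whose weights add up to at most $k-1$. For $2\le m\le p$,
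\begin{align}
|F|_2&\le CN^{(k-1)\gamma+(m-1)a-11/2}\le CN^{k\gamma-7/2},\label{F2}\\
|M^{-1}F|_2&\le CN^{(k-1)\gamma+(m-1)a-13/2}\le CN^{k\gamma-9/2}.\label{FM}
\end{align}
For \eqref{F2}, put each factor in $L^{2m}$. For \eqref{FM}, use the Sobolev bound $|M^{-1}F|_2\le C|F|_q$ with $1/q=1/2+2/D$, and put one factor in $L^2$, one in $L^{D/2}$, and the rest in $L^\infty$. Next, for $2\le m\le p+1$, H\"older's inequality with exponents $(2,2)$, $(2,4,4)$ or $(m,\dots,m)$ gives
\begin{equation}\label{F1}
|F|_1\le CN^{(k-1)\gamma}\cdot\begin{cases}N^{-9},&m=2,\\N^{a-10},&m=3,\\N^{(m-2)a-11},&m\ge4.\end{cases}
\end{equation}
If $p\ge3$ then $a-10\le\gamma/2-9$. So $|F|_1\le CN^{k\gamma-9}$, except that for $p=2$, $m=3$ we have only $|F|_1\le CN^{k\gamma-8}$.

We prove by induction that $e_k$ has weight $k$ and that
\begin{equation}\label{indP}
|\delta_k|+|w_k|_2\le CN^{k\gamma-9/2},\qquad|\tilde H_k|_2\le CN^{k\gamma-7/2}.
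\end{equation}
The first assertion follows from \eqref{indP}. Indeed, \eqref{err} and \eqref{green} give
\begin{equation}\label{wq}
|w_k|_q\le CN^{a-D/q+7/2}|\tilde H_k|_2\le CN^{k\gamma+a-D/q}
\end{equation}
for $q\ge4$, and also for $q=3$ if $d\ge13$. For $k=0$, \eqref{indP} follows from \eqref{zero}. Assume the assertions for indices less than $k$. Then \eqref{dk} and \eqref{F1} bound $\delta_k$. Next \eqref{stab} and \eqref{FM} bound $|w_k|_2$, and hence $|e_k|_2$. Finally \eqref{F2} bounds $|\tilde H_k|_2$. This completes the induction and proves \eqref{ap1}.

By \eqref{ap1}, both $(\cL_k,(I-R)z)$ and the $L^2$ norms of the terms $\rho\delta_ie_{k-i}$ of $\cQ_k$ are $O(N^{k\gamma-9})$. Writing $Rz=z-(I-R)z$, we see that everything else in \eqref{ap2} is covered by \eqref{F1}. This proves \eqref{ap2} unless $p=2$, $m=3$ and $\gamma>0$. In that case $d\ge16$ and $a=\gamma+2$. By \eqref{t3} and \eqref{wq}, a factor of weight $i$ is $O(N^{i\gamma+a-d/3+1/9})$ in $L^3$. Hence
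\[
|F|_1\le CN^{(k-1)\gamma+3a-d+1/3}=CN^{k\gamma-9+1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Estimate \eqref{vec} follows from \eqref{t2}, \eqref{ap1}, and $|M^\tau w_k|_2\le N^{2\tau}|w_k|_2$. We prove \eqref{law} by induction, together with
\begin{equation}\label{weak}
(e_k,y)=\ell_k(y)N^{-7}+O(\cE_k)\qquad\text{for each fixed }y\in\cY,
\end{equation}
where $\ell_k(y)$ is independent of $n$.

Write $\cL_k=\nu_0\rho e_k+\delta_k\rho v_0+\cL_k'$. Then $\cL_0'=0$, and the error factors in $\cL_k'$ have index less than $k$. Pair the second equation in \eqref{err} with $z\in\cZ$. By \eqref{pair} and \eqref{ap2},
\begin{equation}\label{key}
(e_k,Lz)=\delta_k\langle v_0,z\rangle+(\cL_k',z)-\beta(v_k,z)N^{-7}+O(\cE_k).
\end{equation}
Both $(\cL_k',z)$ and $\int\cL_k^*$ are fixed linear combinations of quantities $\delta_i$ and $(e_i,y)$ with $i<k$ and $y\in\cY$. This is clear except for the terms $\int c\,e_i'$ in (S). There $c$ has two factors which vanish at the endpoints, so $\int c\,e_i'=-(e_i,c')$ with $c'\in\cY$.

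For $k=0$, the choice $z=v_0$ in \eqref{key} gives \eqref{law} with $C_0=\beta(v_0,v_0)$. For $k\ge1$, the induction hypothesis gives
\begin{equation}\label{Ck}
-\int_\Omega\cL_k^*\,dx=C_kN^{-7}+O(\cE_{k-1}),
\end{equation}
where $C_k$ is defined by replacing $\delta_i$ by $C_i$ and $(e_i,y)$ by $\ell_i(y)$. Then \eqref{law} follows from \eqref{dk} and \eqref{ap2}.

To prove \eqref{weak}, use \eqref{dual} to write
\[
(e_k,y)=(e_k,Lz_y)+(y,v_0)\langle e_k,v_0\rangle .
\]
The first term has the required form by \eqref{key}. The normalizations give
\[
\langle e_0,v_0\rangle=-\tfrac12\langle e_0,e_0\rangle,\qquad\langle e_k,v_0\rangle=-(e_0,\rho v_k)-\langle e_k,e_0\rangle\quad(k\ge1).
\]
Here $\rho v_k\in\cY$, and $\langle e_k,e_0\rangle=O(N^{k\gamma-9})$ by \eqref{ap1}. This completes the induction, and shows that
\begin{equation}\label{l0}
\ell_0(y)=-\beta(v_0,z_y).
\end{equation}

On $\partial\Omega$ we have $\Delta^2v_0=-\nu_0\Delta(\rho v_0)=-2\nu_0\,\partial_r\rho\,\partial_rv_0$, which gives the formula for $C_0$. In (S), $\nu_1=-\frac{\nu_0}{2t}\int\rho v_0^2(v_0')^{2t}$, and the first variation of this integral is $y_*$. In (P), $\nu_1=\int v_0^{p+1}$, and $z_y=-v_1$ for $y=v_0^p$. The formulas for $C_1$ now follow from \eqref{l0}.
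\end{proof}

\section{Examples and Remarks}

We first show that the term $N^{k\gamma-9}$ in Theorem \ref{main} is really present.

\begin{theorem}\label{ball}
Consider {\rm(P)} in the unit ball, with $\rho$ radial, $\partial_r\rho\ne0$ on $\partial\Omega$, and $\nu_0$ the least eigenvalue. If $k\gamma\ge2$, there is a constant $c_k\ne0$ such that, along a sequence $n\to\infty$,
\[
\nu_k^{(n)}-\nu_k-C_kN^{-7}=(c_k+o(1))N^{k\gamma-9}.
\]
\end{theorem}

\begin{proof}
Here $d\ge12$, $\gamma\ge\frac12$ and $(p-1)a=\gamma+2$, with $d\ge16$ if $p=2$. Let $q$ denote either $p+1$ or $2p$, so that $d(\frac12-\frac1q)>2$. Define $T_Nf(X)=f(X/N)$ for $|X|<N$, and $T_Nf(X)=0$ otherwise. Let $m_0$ be surface measure on the unit sphere, and let
\[
\Phi(X)=\int e^{iX\cdot\xi}\,dm_0(\xi).
\]
Then $|\Phi(X)|\le C(1+|X|)^{-(d-1)/2}$, so $\Phi\in L^q(\rz^d)$.

\emph{Step 1: the profile of $e_0$.} The normalized radial eigenfunctions of $M$ are $\psi_l=\kappa_l\Phi(j_lx)$, where $j_l$ is the $l$th positive zero of $J_{d/2-1}$. The standard Bessel asymptotics give $j_{l+1}-j_l\to\pi$ and
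\[
\kappa_l\sim c\,j_l^{(d-1)/2},\qquad \partial_r\psi_l|_{\partial\Omega}\sim c'(-1)^lj_l,\qquad cc'\ne0.
\]
By Green's formula,
\[
j_l^6(v_0,\psi_l)=\int_{\partial\Omega}\Delta^2v_0\,\partial_r\psi_l\,dS-(\Delta^3v_0,\psi_l).
\]
The function $v_0$ is radial, and $\Delta^2v_0=-2\nu_0\partial_r\rho\,\partial_rv_0$ is a nonzero constant on $\partial\Omega$. Hence for some $c_*\ne0$,
\[
(v_0,\psi_l)\psi_l=(-1)^l(2c_*+o(1))\,j_l^a\,\Phi(j_lx).
\]
Take $l_0$ even, and let $n$ be the last index with $\omega_n=j_{l_0}$. This defines our sequence. Apply Lemma \ref{tail} to $v_0$, and put $l=l_0+i$ in the sum for $\Gamma$. By \eqref{mult} and dominated convergence,
\[
N^{-a}T_N\Gamma\to2c_*\Phi\sum_{i\in\mathbb Z}(-1)^ih(i)\ \text{ in }L^q,\qquad h(i)=\frac1{2\pi}\int_{\pi i}^\infty\hat\chi-1_{i\le0}.
\]
Since $\hat\chi$ is even, $h(-i)=-h(i)$ for $i\ge1$, and $h(0)=-\frac12$. So the sum equals $-\frac12$. We saw in Corollary \ref{cor} that $|B|_q=o(N^{a-d/q})$. The same holds for $w_0$, by \eqref{zero} and the first inequality in \eqref{wq}. As $e_0=w_0-B-\Gamma$,
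\[
N^{-a}T_Ne_0\to\Phi_0:=c_*\Phi\quad\text{in }L^q(\rz^d).
\]

\emph{Step 2: the profile of $e_k$.} Let $K$ be the Fourier multiplier $|\xi|^{-2}1_{|\xi|\le1}$. Let $M_N$ be the Dirichlet Laplacian on the ball of radius $N$, and let $K_N=M_N^{-1}1_{[0,1]}(M_N)$, extended by zero. We claim that $K_N\to K$ strongly from $L^2(\rz^d)$ to $L^q(\rz^d)$.

By \eqref{bern} and dyadic summation, these operators are uniformly bounded, and their parts with spectrum in $[0,\varepsilon^2)$ have norm $O(\varepsilon^{d(1/2-1/q)-2})$. It remains to treat $[\varepsilon^2,1]$. Compactly supported functions are dense in $H^1(\rz^d)$, so $(I+M_N)^{-1}\to(I-\Delta)^{-1}$ strongly. The limit has no eigenvalues. Hence the parts with spectrum in $[\varepsilon^2,1]$ converge strongly in $L^2$ \cite[Theorems VIII.20, VIII.24]{RS}. They are uniformly bounded into $L^\infty$ by \eqref{bern}, and the claim follows.

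Define recursively
\[
\Psi_k=\sum_{i_1+\dots+i_p=k}\Phi_{i_1}\cdots\Phi_{i_p},\qquad\Phi_{k+1}=-K\Psi_k .
\]
We show by induction that $N^{-a-k\gamma}T_Ne_k\to\Phi_k$ in $L^q$, for both values of $q$. By \eqref{ap1} and \eqref{F2}, all terms of $\tilde H_k$ other than $-\sum e_{i_1}\cdots e_{i_p}$ are $o(N^{k\gamma-7/2})$ in $L^2$. Since $d/2=a+11/2$, the induction hypothesis with $q=2p$ gives
\[
N^{-a-k\gamma-2}T_N\tilde H_k\to-\Psi_{k-1}\quad\text{in }L^2 .
\]
By \eqref{err}, $T_Nw_k=N^{-2}K_NT_N\tilde H_k$, so $N^{-a-k\gamma}T_Nw_k\to\Phi_k$. The tail $(I-R)v_k$ is negligible, by \eqref{tq}, \eqref{t3} and $k\gamma\ge\frac12$.

\emph{Step 3: the coefficient.} In \eqref{Ck} we have $\cE_{k-1}=o(N^{k\gamma-9})$, because $k\gamma\ge2$ and $\gamma>\eta$. By \eqref{F1}, the terms of $\cQ_k^*$ with at most $p$ error factors are $o(N^{k\gamma-9})$ in $L^1$. The remaining contribution to \eqref{dk} is, by Step 2 with $q=p+1$,
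\[
\sum_{i_1+\dots+i_p=k-1}\int_\Omega e_0e_{i_1}\cdots e_{i_p}\,dx=(c_k+o(1))N^{k\gamma-9},\qquad c_k=\int_{\rz^d}\Phi_0\Psi_{k-1}\,dX .
\]
Here we used $(p+1)a+(k-1)\gamma-d=k\gamma-9$.

\emph{Step 4: $c_k\ne0$.} By homogeneity we may take $c_*=1$. Then $(-1)^k\Phi_k$ and $(-1)^k\Psi_k$ are the transforms $\int e^{iX\cdot\xi}\,dm$ of the positive measures $m_k$ and $m_k'$ defined by
\[
m_k'=\sum_{i_1+\dots+i_p=k}m_{i_1}*\dots*m_{i_p},\qquad m_{k+1}=|\xi|^{-2}1_{|\xi|\le1}\,m_k' .
\]
These measures are finite, since $m_k'$ has an $L^2$ density and $d>4$. The density of $m_0*m_0$ is a positive multiple of $|\xi|^{-1}(4-|\xi|^2)_+^{(d-3)/2}$. Also, if a density has a positive lower bound on $|\xi|\le1$, then its convolution with $m_0$ has one on $|\xi|\le\frac32$. Now $m_0'=m_0^{*p}$ and $m_{k+1}'\ge m_{k+1}*m_0^{*(p-1)}$. By induction, every $m_k'$ has density bounded below on $|\xi|\le\frac32$. Inserting the factor $e^{-\varepsilon|X|^2}$ in the integral for $c_k$, we obtain
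\[
(-1)^{k-1}c_k=\lim_{\varepsilon\to0}\iint(\pi/\varepsilon)^{d/2}e^{-|\xi+\zeta|^2/(4\varepsilon)}\,dm_{k-1}'(\xi)\,dm_0(\zeta)>0.\qedhere
\]
\end{proof}

Since $2k\gamma$ is an integer and $\eta<\frac12$, Theorems \ref{main} and \ref{ball} combine to give exact thresholds.

\begin{corollary}
Fix $d$, $p$ and $k\ge1$ in {\rm(P)}, and let the domain, the density and the simple eigenvalue be arbitrary.
\begin{enumerate}
\item[(i)] $\nu_k^{(n)}\to\nu_k$ in all cases if and only if $k\gamma<9$.
\item[(ii)] $N^7(\nu_k^{(n)}-\nu_k)\to C_k$ in all cases if and only if $k\gamma<2$.
\end{enumerate}
In particular, the coefficients of all orders converge in all cases if and only if $(p-1)(d-11)\le4$, and they then converge at the rate $N^{-7}$.
\end{corollary}

The last condition allows every $p$ for $d\le11$, $p\le5$ for $d=12$, $p\le3$ for $d=13$, and $p=2$ for $d=14,15$. The first coefficient always converges exactly when $(p-1)(d-11)<22$. In the disk its rate is $n^{-7/2}$, in place of the rate $n^{-9/4}$ of \cite{GH}.

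\medskip
\noindent{\bf The exponent 7.} By unique continuation, $\partial_rv_0$ cannot vanish on an open part of $\partial\Omega$. So $C_0>0$ unless $\partial_r\rho\equiv0$ on $\partial\Omega$.

To see that $C_1$ need not vanish, take (S) on $(0,\pi)$ with $\rho=1+\varepsilon x$ and $\nu_0$ the least eigenvalue. Let $z=z_{y_*}$ and $J=\int\rho v_0^2(v_0')^{2t}$. Then $(y_*,v_0)=(2t+2)J$, and $y_*''=(4-12t)\rho'(v_0')^{2t+1}$ at the endpoints. Hence
\[
\beta(v_0,z)=\frac{8\nu_0\varepsilon^2}{7\pi}\sum_{x=0,\pi}\bigl[\nu_0v_0'z'-(6t-2)(v_0')^{2t+2}-(2t+2)J(v_0')^2\bigr].
\]
At $\varepsilon=0$, pairing \eqref{dual} with $(x-\frac\pi2)v_0'$ gives $\sum v_0'z'=-6tJ/\pi<0$. Since also $\nu_1<0$, we have $C_1<0$ for every $t$ when $\varepsilon\ne0$ is small.

For the numerical example of \cite{GH}, $\rho=x^{-2}$ on $(1,e)$, Theorem \ref{main} gives
\[
C_0=\frac{64\pi}7\Bigl(\pi^2+\frac14\Bigr)^2(1+e^{-7})\approx2944 .
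\]
Take $n=20$ and evaluate $N$ at $n+\frac12$, which does not affect the leading term. Then $C_0N^{-7}\approx2.83\times10^{-8}$, and the eigenvalue error reported in \cite{GH} is $2.795\times10^{-8}$. The convergence exponents fitted there for $\nu_1$ are $7.29$, $6.97$ and $6.27$ for $t=1,2,3$.

\medskip
\noindent{\bf The range of norms.} For the string, $\cD(A^s)=\cD(M^s)$ for all $s<\frac94$ \cite[Section 5]{GH}. So Theorem \ref{spec} gives \eqref{quasi}, and the rate $n^{2\tau-9/2}$, for $-\frac54<\tau<\frac94$. The values covered in \cite{GH} are $\tau=0$ and $\frac12\le\tau<\frac{11}8$.

Neither end of the new range can be moved. Take $\rho'(0)\ne0=\rho'(\pi)$. For $\tau>\frac94$ the trial vectors are not in $\cH_\tau$, since $A^2\varphi_i$ does not vanish at $0$. For the lower end, let $(\lambda_i,u_i)$ be another eigenpair of $A$. By \eqref{weak} and \eqref{l0},
\[
N^7\langle e_0,u_i\rangle\to-\frac{\beta(v_0,u_i)}{\lambda_i-\nu_0}\ne0 .
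\]
So $\|e_0\|_\tau\ge cN^{-7}$ for every $\tau$. On the other hand, \eqref{neg} gives $\dist_\tau(v_0,V_n)=O(N^{2\tau-9/2})$ for $-\frac94<\tau<0$. Thus \eqref{quasi} fails for $-\frac94<\tau<-\frac54$.

\medskip
\noindent{\bf What remains.} For $p=2$ and $d\ge16$, the upper bound in Theorem \ref{main} exceeds the lower bound in Theorem \ref{ball} by the factor $N^{1/3}$. This does not affect the corollary. The factor would disappear if \eqref{SS} held for $q=3$ in these dimensions, which is part of the conjectured range in \cite{SS}. Also, we have shown that $C_k$ can be nonzero only for $k=0$ and $k=1$.

\appendix
\section*{Appendix}

\begin{proof}[Proof of Theorem \ref{basic}]
Throughout, $\tau\in[2\theta-s,s]$. The spaces $\cH_s$ and $\cH_{2\theta-s}$ are dual with respect to $\langle\cdot,\cdot\rangle_\theta$, for which $P_n$ is symmetric. By duality and interpolation, the $P_n$ are uniformly bounded in every $\cH_\tau$. Since $P_n$ is the identity on $V_n$,
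\begin{equation}\tag{A.1}
\|(I-P_n)u\|_\tau\le C\dist_\tau(u,V_n).
\end{equation}

Let $\lambda=\lambda_j$, with eigenspace $E$. Choose a small circle $\mathcal C$ about $1/\lambda$ which separates it from $0$ and from the rest of the spectrum of $T$. For large $n$, exactly $\dim E$ of the numbers $1/\Lambda_i^{(n,\theta)}$ lie inside $\mathcal C$, and all of them stay a fixed distance from $\mathcal C$. Put $S=P_nT$. In the decomposition $\cH_\theta=V_n\oplus V_n^\perp$ this operator is triangular. Its diagonal blocks are $0$ and the selfadjoint operator $P_nT|_{V_n}$, and its remaining block is uniformly bounded. Hence $(\zeta-S)^{-1}$ is uniformly bounded in $\cH_\theta$ for $\zeta\in\mathcal C$.

Next, $S$ is uniformly bounded from $\cH_\tau$ to $\cH_{\min(\tau+1,s)}$. So for an integer $m\ge2(s-\theta)$, $S^m$ is uniformly bounded from $\cH_{2\theta-s}$ to $\cH_s$. The identity
\[
(\zeta-S)^{-1}=\sum_{i=0}^{2m-1}\zeta^{-i-1}S^i+\zeta^{-2m}S^m(\zeta-S)^{-1}S^m
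\]
now shows that $(\zeta-S)^{-1}$ is uniformly bounded in every $\cH_\tau$.

Let $Q_n=\frac1{2\pi i}\oint_{\mathcal C}(\zeta-S)^{-1}d\zeta$. Its range has dimension $\dim E$ and contains $w=u_j^{(n,\theta)}$. For $u\in E$ we have $(\zeta-S)u=(\zeta-\lambda^{-1})u+\lambda^{-1}(I-P_n)u$, and therefore
\[
u-Q_nu=\frac1{2\pi i}\oint_{\mathcal C}\frac{(\zeta-S)^{-1}(I-P_n)u}{\lambda\zeta-1}\,d\zeta .
\]
With (A.1) this gives
\begin{equation}\tag{A.2}
\|u-Q_nu\|_\tau\le C\dist_\tau(u,V_n),\qquad u\in E.
\end{equation}
By the case $\tau=\theta$, $Q_n$ converges to the identity on $E$. So for large $n$ it maps $E$ onto its range, and $w=Q_nu$ for some $u\in E$ with $\|u\|_{\theta-1/2}\to1$.

It remains to normalize $u$. Let $f=w-u$, so that $\|f\|_s\le C$ by (A.2). Then
\[
1-\|u\|_{\theta-1/2}^2=2\operatorname{Re}\langle f,u\rangle_{\theta-1/2}+\|f\|_{\theta-1/2}^2 .
\]
The first term is $O(\|f\|_\tau)$ because $u$ is an eigenvector. The second is at most $\|f\|_\tau\|f\|_{2\theta-1-\tau}\le C\|f\|_\tau$, because $2\theta-1-\tau\le s$. Thus $u_{j,n}=u/\|u\|_{\theta-1/2}$ satisfies $\|u_{j,n}-w\|_\tau\le C\|f\|_\tau$, and \eqref{quasi} follows from (A.2). Finally, \eqref{eigv} follows from \eqref{quasi} and the identity
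\[
\Lambda_j^{(n,\theta)}-\lambda=\|w-u_{j,n}\|_\theta^2-\lambda\|w-u_{j,n}\|_{\theta-1/2}^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{BO} I. Babu\v ska and J. E. Osborn, \emph{Finite element-Galerkin approximation of the eigenvalues and eigenvectors of selfadjoint problems}, Math. Comp., 52 (1989), pp. 275--297.
\bibitem{CCM} E. Canc\`es, R. Chakir, and Y. Maday, \emph{Numerical analysis of nonlinear eigenvalue problems}, J. Sci. Comput., 45 (2010), pp. 90--117.
\bibitem{DNR} J. Descloux, N. Nassif, and J. Rappaz, \emph{On spectral approximation. Part 2. Error estimates for the Galerkin method}, RAIRO Anal. Num\'er., 12 (1978), pp. 113--119.
\bibitem{GH} W. M. Greenlee and L. Hermi, \emph{Quadratic interpolation and Rayleigh-Ritz methods for bifurcation coefficients}, SIAM J. Math. Anal., 42 (2010), doi:10.1137/090750445. Numbering refers to arXiv:0903.0686.
\bibitem{HMW} M. Hassan, Y. Maday, and Y. Wang, \emph{On the relation between Galerkin approximations and canonical best-approximations of solutions to some non-linear Schr\"odinger equations}, arXiv:2502.07638.
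\bibitem{Kn} A. V. Knyazev, \emph{New estimates for Ritz vectors}, Math. Comp., 66 (1997), pp. 985--995.
\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.
\bibitem{Mi} S. G. Mikhlin, \emph{The Numerical Performance of Variational Methods}, Wolters-Noordhoff, 1971.
\bibitem{PST} M. A. Pinsky, N. K. Stanton, and P. E. Trapa, \emph{Fourier series of radial functions in several variables}, J. Funct. Anal., 116 (1993), pp. 111--132.
\bibitem{PT} M. A. Pinsky and M. E. Taylor, \emph{Pointwise Fourier inversion: a wave equation approach}, J. Fourier Anal. Appl., 3 (1997), pp. 647--703.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, Academic Press, 1980.
\bibitem{Sm} H. F. Smith, \emph{Sharp $L^2\to L^q$ bounds on spectral projectors for low regularity metrics}, Math. Res. Lett., 13 (2006), pp. 967--974.
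\bibitem{SS} H. F. Smith and C. D. Sogge, \emph{On the $L^p$ norm of spectral clusters for compact manifolds with boundary}, Acta Math., 198 (2007), pp. 107--153.
\bibitem{We} H. F. Weinberger, \emph{Variational Methods for Eigenvalue Approximation}, SIAM, 1974.
\end{thebibliography}

\end{document}
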